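\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\cL{{\mathcal L}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\lm{{\vdash}}
\def\rmk{{\dashv}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Quadratic algebras with prescribed Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sufficiently regular function of intermediate growth, which is bounded by $\exp(n^\theta)$ for some $\theta<1$ and is computable in logarithmic space, coincides from some degree on with the Hilbert function of a quadratic algebra. For instance, over any field there is a quadratic algebra $A$ with $|\dim A_n-n^{\ln n}|<1$ for all large $n$.

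We also describe, over every field, all Hilbert series of finitely presented graded algebras up to a rational summand. They are the generating functions of the languages recognized by linear bounded automata which count their computations in the characteristic of the field.
\end{abstract}

{\small \noindent{\bf MSC:} \ \ 16S37, 16P90, 68Q45

\noindent{\bf Keywords:} \ \ Quadratic algebras, Finitely presented algebras, Hilbert series, Intermediate growth, Context-sensitive languages}

\section{Introduction}

Which sequences occur as dimensions of the homogeneous components of a finitely presented graded algebra? For finitely presented monomial algebras, Govorov \cite{gov} showed that the sequence satisfies a linear recurrence, and he asked whether this is so in general. Shearer \cite{she} found a counterexample. Anick \cite{ani} later encoded Diophantine equations in Hilbert series, and context-free languages were used to produce algebraic series in \cite{lpt,lp}.

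The problem is particularly hard to approach for algebras of intermediate growth, where the supply of examples has been small. The first finitely presented ones are due to Ufnarovski \cite{ufn} and Shearer \cite{she}, see also Kobayashi \cite{kob}. Ko\c cak gave a quadratic example \cite{ko1} and realized the growth types $\exp(n^{d/(d+1)})$ \cite{ko2}. Iyudu and Shkarin \cite{is} found a quadratic algebra of intermediate growth with only four generators and seven relations. Finitely presented semigroups of non-integer Gelfand--Kirillov dimension were constructed by Belov and Ivanov \cite{bi}.

Much more is known when infinitely many relations are allowed. Smoktunowicz and Bartholdi \cite{sb} realized a wide range of growth types, and Bell and Zelmanov \cite{bz} determined all of them. These results identify a function $f(n)$ with $f(Cn)$, so they do not prescribe individual dimensions. Drensky \cite{dre} constructed finitely generated monomial algebras whose Hilbert series are close to a given series.

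Our first result is that, in a wide range of intermediate growth, the dimensions themselves can be prescribed, and that finitely many quadratic relations are enough. Our second result is a description of all Hilbert series of finitely presented graded algebras up to a rational summand.

We turn to the exact statements. Below $\K$ is a field, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. A \textbf{\textit{finitely presented graded algebra}} is an associative unital $\K$-algebra $A$ given by finitely many generators of positive degrees and finitely many homogeneous relations. It is \textbf{\textit{quadratic}} if the generators have degree $1$ and the relations have degree $2$. Its \textbf{\textit{Hilbert function}} is $n\mapsto\dim A_n$, and its \textbf{\textit{Hilbert series}} is $H_A(t)=\sum\dim A_n\,t^n$.

For $f:\Z_+\to\Z$ we put $\Delta f(n)=f(n)-f(n-1)$, where $f(-1)=0$. We say that $f$ is \textbf{\textit{computable in logarithmic space}} if some Turing machine, given $n$, prints the binary expansion of $f(n)$ on a write-only tape and uses $O(\log n)$ cells of working memory. The output may be much longer than the memory.

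\begin{definition}\label{smooth}
A function $f:\Z_+\to\Z_+$ has \textbf{\textit{smooth intermediate growth}} if there is $\theta\in(0,1)$ with the following property. For every $m\in\Z_+$, the sequence $\Delta^mf(n)$ is eventually positive and the sequence $n^{-\theta}\ln\Delta^mf(n)$ is eventually non-increasing.
\end{definition}

\begin{theorem}\label{main}
Let $\K$ be an arbitrary field and let $f$ be a function of smooth intermediate growth, computable in logarithmic space. Then there is a quadratic $\K$-algebra $A$ such that $\dim A_n=f(n)$ for all sufficiently large $n$.
\end{theorem}

\begin{corollary}\label{exa}
Let $g(n)$ be $n^{\ln n}$, or $n^{\ln\ln n}$, or $e^{n^\alpha}$ with a rational $\alpha\in(0,1)$. Over every field there is a quadratic algebra $A$ such that $|\dim A_n-g(n)|<1$ for all sufficiently large $n$.
\end{corollary}

\subsection{Hilbert series and formal languages}

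A hypothesis of computability cannot be avoided in Theorem~\ref{main}. Once a rational summand is ignored, we can say exactly which one is needed.

The set of words in an alphabet $X$ is denoted $\langle X\rangle$, and $|w|$ is the length of $w$. A \textbf{\textit{linear bounded automaton}} is a non-deterministic Turing machine which uses $O(|w|)$ cells on an input $w$. We require all its computations to halt. Its \textbf{\textit{gap}} on $w$ is the number of accepting computations minus the number of rejecting ones.

\begin{definition}
Let $p$ be zero or a prime. A language $\cL\subseteq\langle X\rangle$ is \textbf{\textit{$p$-balanced}} if there is a linear bounded automaton such that $w\in\cL$ precisely when the gap on $w$ vanishes in $\Z/p\Z$.
\end{definition}

These are the linear space analogues of the counting classes studied in \cite{abo,bdhm}.

\begin{theorem}\label{char}
Let $\K$ be an arbitrary field of characteristic $p\geq0$. For $f:\N\to\Z_+$, the following conditions are equivalent:
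\begin{itemize}\itemsep=-2pt
\item[\rm(1)] there are a quadratic $\K$-algebra $A$ and $c,d\in\N$ such that $\dim A_n=f(n)+cd^{n-1}$ for all $n\geq3$;
\item[\rm(2)] there is a finitely presented graded $\K$-algebra $A$ such that $H_A(t)-\sum f(n)t^n$ is rational;
\item[\rm(3)] there is a $p$-balanced language with exactly $f(n)$ words of length $n$ for each $n\in\N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cs}
Up to rational summands, the set of Hilbert series of finitely presented graded $\K$-algebras depends only on the characteristic of $\K$. In characteristic zero it contains the generating function of every context-sensitive language.
\end{corollary}

The idea of imitating a machine by defining relations goes back to Markov and Post, and relations which push a letter through a word underlie the examples in \cite{she,kob,is}. The difficulty in Theorem~\ref{main} is that every fragment of an unfinished computation contributes to the dimension, and these fragments outnumber the finished computations. We arrange that their contribution is given by an explicit formula and becomes negligible after taking a difference of high order. The machine then evaluates this formula and supplies what is missing. Thus it has to account for its own size, much as in the fixed point construction of tilings in \cite{drs}.

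Section~2 contains the only algebra which we compute directly. In Section~3 it is specialized to two kinds of machines. Theorems~\ref{main} and~\ref{char} are proved in Sections~4 and~5, and Section~6 lists some consequences and open problems.

\section{Algebras graded by words}

Let $X$ be a finite alphabet. Choose finite dimensional spaces $E_x$ for $x\in X$ and subspaces $R_{xy}\subseteq E_x\otimes E_y$ for $x,y\in X$. The quadratic algebra $A$ generated by $\bigoplus E_x$ with relations $\bigoplus R_{xy}$ is graded by $\langle X\rangle$. For $w=x_1\dots x_n$,
\begin{equation}\label{Aw}
A_w=(E_{x_1}\otimes\dots\otimes E_{x_n})\Big/\sum_{i=1}^{n-1}E_{x_1}\otimes\dots\otimes R_{x_ix_{i+1}}\otimes\dots\otimes E_{x_n}.
\end{equation}
We call a function $h:\langle X\rangle\to\Z_+$ \textbf{\textit{realizable}} if $h(w)=\dim A_w$ for such an algebra. In this case $H_A(t)=\sum_w h(w)t^{|w|}$. All functions on words below take the value $1$ on the empty word.

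\begin{lemma}\label{ops}
{\rm(a)} Given a set of forbidden two-letter words, the indicator function of the words with no forbidden subword is realizable.

{\rm(b)} If $h$ is realizable and $\pi:X'\to X$ is a map of alphabets, extended to words letter by letter, then $h\circ\pi$ is realizable.

{\rm(c)} The pointwise product of two realizable functions is realizable.
\end{lemma}

\begin{proof}
For (a), take the monomial algebra. For (b), take $E_{\pi(x)}$ and $R_{\pi(x)\pi(y)}$. For (c), take the generators $E_x\otimes E'_x$ and the relations $R_{xy}\otimes(E'_x\otimes E'_y)+(E_x\otimes E_y)\otimes R'_{xy}$, as in the usual Segre product \cite{pp}. By (\ref{Aw}), the $w$-component of this algebra is $A_w\otimes A'_w$.
\end{proof}

Let $U$ be another finite alphabet, in which some two-letter words are forbidden. Denote by $\cU_n$ the set of words of length $n$ in $U$ with no forbidden subword, and put $\tau(n)=|\cU_n|$. Suppose that for each $w\in\langle X\rangle$ of length $n\geq1$ we are given a linear operator $\Phi_w$ on the space $\K\cU_n$ with basis $\cU_n$. We say that the family $\Phi$ is \textbf{\textit{read by}} a deterministic finite automaton if the coefficient of $v_1\dots v_n$ in $\Phi_{x_1\dots x_n}(u_1\dots u_n)$ is a function of the state which the automaton reaches on the input $(x_1,u_1,v_1)\dots(x_n,u_n,v_n)$. This function is the \textbf{\textit{output}} of the state.

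\begin{lemma}\label{cell}
Assume that $\Phi$ is read by an automaton with the set of states $Q$, and let $q\geq(|U|+1)(|Q|+1)$ be an integer. Let $\#$ be a new letter. Then there is a realizable function $h$ on $\langle X\cup\{\#\}\rangle$ such that $h(\#)=1$, $h(\#\#)=0$,
$$
h(w)=(q+2)\tau(n),\quad h(w\#)=2\tau(n),\quad h(\#w)=q\tau(n),\quad h(\#w\#)=\dim\ker\Phi_w
$$
for $w\in\langle X\rangle$ of length $n\geq1$, and $h(w'\#w'')=h(w'\#)\,h(\#w'')$ for all words $w',w''$.
\end{lemma}

\begin{proof}
First we enlarge the automaton. Let $S$ be a $q$-dimensional space with a basis containing $(U\cup\{\circ\})\times(Q\cup\{*\})$, where $\circ$ and $*$ are new symbols. A triple $(x,u,v)\in X\times U\times U$ acts linearly on $S$ on the right. If $u'u$ is not forbidden, which includes the case $u'=\circ$, it sends
\begin{itemize}\itemsep=-2pt
\item $(u',r)$ with $r\in Q$ to $(u,r')$, where $r'$ is the state following $r$ on the input $(x,u,v)$;
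\item $(u',*)$ to $(u,*)$, provided $u=v$.
\end{itemize}
In all other cases a basis vector is sent to $0$. Note that
\begin{equation}\label{forb}
s\cdot(x,u,v)\cdot(x',u',v')=0\quad\text{for all $s\in S$, if $uu'$ is forbidden.}
\end{equation}
Put $s_0=(\circ,r_0)+(\circ,*)$, where $r_0$ is the initial state. Define a linear functional $\beta$ on $S$ as follows: $\beta(u,r)$ is the output of $r$ for $u\in U$ and $r\in Q$, $\beta(\circ,*)=1$, and $\beta$ vanishes on the other basis vectors. In particular, $\beta\neq0$. For $w=x_1\dots x_n$ and $u=u_1\dots u_n\in U^n$, let
$$
\Psi_w(u)=\sum_{v\in\cU_n}v\otimes s_0\cdot(x_1,u_1,v_1)\cdots(x_n,u_n,v_n)\in\K\cU_n\otimes S.
$$
By (\ref{forb}), $\Psi_w(u)=0$ for $u\notin\cU_n$. For $u\in\cU_n$, the only term involving $*$ is $u\otimes(u_n,*)$. Hence $\Psi_w$ is injective on $\K\cU_n$. Moreover, $(1\otimes\beta)\Psi_w=\Phi_w$.

Now we present the algebra. The space $E_\#$ is spanned by one generator $\#$. For $x\in X$, the space $E_x$ is the direct sum of $\K U$, $\K U$ and $\K U\otimes S$. The three summands are spanned by \emph{inputs} $u_x$, \emph{outputs} $\bar v_x$ and \emph{heads} $[v,s]_x$, where $u,v\in U$ and $s\in S$. A product of two generators is set to zero unless it is of one of the types
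\begin{center}
input$\cdot$input,\quad output$\cdot$output,\quad output$\cdot$head,\quad head$\cdot$input,\\
$\#\cdot$output,\quad $\#\cdot$head,\quad input$\cdot\#$,\quad head$\cdot\#$.
\end{center}
A product of one of the first three types is also set to zero if its two letters of $U$ form a forbidden word. The remaining relations are
\begin{align}
&[v,s]_x\,u_y=\sum_{v'\in U}\bar v_x\,[v',s\cdot(y,u,v')]_y,\label{move}\\
&\#\sum_{v\in U}[v,s_0\cdot(x,u,v)]_x=0,\label{left}\\
&[v,s]_x\,\#=0\quad\text{for }s\in\ker\beta.\label{right}
\end{align}

Let $w=x_1\dots x_n\in\langle X\rangle$. A non-zero monomial in $A_w$ consists of inputs only, or of outputs only, or has the form $\bar v_1\dots\bar v_{i-1}[v_i,s]u_{i+1}\dots u_n$, where we omit the subscripts from $X$. Relation (\ref{move}) affects only the third kind. Send a monomial of the third kind to
$$
\sum_{v_{i+1},\dots,v_n}v_1\dots v_n\otimes s\cdot(x_{i+1},u_{i+1},v_{i+1})\cdots(x_n,u_n,v_n)\in\K\cU_n\otimes S,
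$$
where words outside $\cU_n$ count as zero. This map respects (\ref{move}), and by (\ref{forb}) it respects the monomial relations. On the other hand, (\ref{move}) allows us to move the head to the last position. Therefore
$$
A_w\cong\K\cU_n\oplus\K\cU_n\oplus(\K\cU_n\otimes S),
$$
and $\dim A_w=(q+2)\tau(n)$.

By (\ref{Aw}), the spaces $A_{\#w}$, $A_{w\#}$ and $A_{\#w\#}$ are quotients of $A_w$. A letter $\#$ on the left kills the first summand and, through (\ref{left}), the image of $\Psi_w$ in the third. This leaves dimension $q\tau(n)$. A letter $\#$ on the right kills the second summand and, through (\ref{right}), the subspace $\K\cU_n\otimes\ker\beta$ of the third. This leaves dimension $2\tau(n)$. The two together leave the cokernel of $(1\otimes\beta)\Psi_w=\Phi_w$, whose dimension is $\dim\ker\Phi_w$. Finally, $A_{w'\#w''}\cong A_{w'\#}\otimes A_{\#w''}$ by (\ref{Aw}), because $\dim E_\#=1$.
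\end{proof}

\section{Two families of test functions}

\begin{definition}\label{test}
Let $\cL\subseteq\langle X\rangle$. The \textbf{\textit{test function}} $T_\cL$ with parameters $q,\tau$ is the function on $\langle X\cup\{\#\}\rangle$ given by the formulas of Lemma~\ref{cell}, with $\dim\ker\Phi_w$ replaced by $1$ for $w\in\cL$ and by $0$ for $w\notin\cL$.
\end{definition}

The part of a word between two consecutive letters $\#$ will be called a \textbf{\textit{cell}}. Thus $T_\cL$ vanishes on a word unless all its cells are non-empty and belong to $\cL$. If they do, its value is a product of at most two factors, which come from the two ends of the word and do not depend on $\cL$.

\begin{lemma}\label{graph}
Consider a finite directed graph without directed cycles, with a vertex $o$ which no edge enters, and with a weight $\epsilon(u)\in\K$ at each vertex $u$. Let $\gamma$ be the sum of the weights of the endpoints of all paths starting at $o$. On the space spanned by the vertices, let $P$ send each vertex to the sum of its successors, let $O$ be the coordinate projection onto $\K o$, and let $W(u)=\epsilon(u)o$. Then the kernel of $\Phi=1-O-P+W$ has dimension $1$ if $\gamma=0$ and is zero otherwise.
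\end{lemma}

\begin{proof}
We have $OP=0$ and $OW=W$. Hence $\Phi v=0$ if and only if $Wv=0$ and $(1-P)v=Ov$. Since $P$ is nilpotent, the solutions of the second equation are the multiples of $v_0=\sum_{j\geq0}P^jo$. It remains to note that $Wv_0=\gamma o$.
\end{proof}

\begin{lemma}\label{lin}
Let $p={\rm char}\,\K$ and let $\cL$ be $p$-balanced. Then there are $q,b\in\N$ such that the test function $T_\cL$ with parameters $q$ and $\tau(n)=b^n$ is realizable.
\end{lemma}

\begin{proof}
After enlarging the tape alphabet, we may assume that the automaton for $\cL$ has one tape, and that its configurations on inputs of length $n$ are written as words of length $n$ in an alphabet $U_0$. Let $U=U_0\times\{0,\dots,|U_0|-1\}$, with nothing forbidden. The second components of a word in $U^n$ are the digits of a number in base $|U_0|$, called the clock.

Make $U^n$ a directed graph: an edge is one step of the automaton, during which the clock increases by $1$. There are no directed cycles. Let $o$ be the initial configuration for $w$ with clock $0$. Accepting configurations have weight $1$, rejecting ones have weight $-1$, and all other vertices have weight $0$. Since all computations halt, none of them repeats a configuration, so the range of the clock suffices. Hence $\gamma$ is the image in $\K$ of the gap on $w$.

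A finite automaton can check one step of a Turing machine and the addition of $1$, and it can recognize initial and halting configurations. So the operators of Lemma~\ref{graph} are read by a finite automaton, and Lemma~\ref{cell} applies.
\end{proof}

In the next lemma the parameters of the test function are given by formulas which do not involve the machine. This will allow the machine to use them.

\begin{lemma}\label{log}
For all sufficiently large integers $k$ and all integers $\omega\geq k$, let $\cL_{k,\omega}$ be a language in an alphabet of at most $k^3$ letters. Assume that a single deterministic machine, given $k$, $\omega$ and $w$, decides whether $w\in\cL_{k,\omega}$ in space $O(\log(\omega+|w|))$. Then for all sufficiently large $k$ and all $\omega\geq k$, the test function of $\cL_{k,\omega}$ with parameters
\begin{equation}\label{par}
q=\omega^{8k},\qquad\tau(n)=\omega^k(n+1)^k
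\end{equation}
is realizable.
\end{lemma}

\begin{proof}
Let $n=|w|$. We use the standard simulation of logarithmic space by bounded counters, see \cite{har}. Of the $O(\log\omega)+O(\log(n+1))$ bits of memory, the first part is kept in the finite control. The second part is split among a bounded number of counters with values in $\{0,\dots,n\}$, whose bits are reached by halving and doubling. Thus there is a constant $k_0$, depending only on the machine, such that $\cL_{k,\omega}$ is decided by a deterministic device with at most $\omega^{k_0}$ states and $k_0$ counters. A step depends on the state, on the letter of $w$ at the position held by the first counter, and on which counters equal $0$ or $n$. It changes each counter by at most $1$.

Add a clock with $\omega^{k_0}(n+1)^{k_0}$ values. Its digits are a new component of the state and $k_0$ new counters. For $k\geq2k_0$, the configurations with a clock form a subset of $\{1,\dots,\omega^k\}\times\{0,\dots,n\}^k$. We identify the latter set with $\cU_n$ for $U=\{1,\dots,\omega^k\}\times\{0,1\}^k$. The forbidden words are chosen so that the first component is constant and each of the other components reads $1^j0^{n-j}$ for some $j$. This gives the required $\tau$.

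Form the graph as in Lemma~\ref{lin}, with weight $1$ at rejecting configurations and weight $0$ elsewhere. Then $\gamma=0$ for $w\in\cL_{k,\omega}$, and $\gamma=1$ otherwise. An entry of the operator of Lemma~\ref{graph} is determined by the two states, the scanned letter of $w$, and the following data for each counter: whether its two values equal $0$ or $n$, and whether they differ by $-1$, $0$ or $1$. A finite automaton collects all this using at most $C^k(k^3+1)\omega^{2k}$ states, where $C$ is an absolute constant. For large $k$ this number is at most $\omega^{4k}$, while $|U|\leq\omega^{2k}$. So Lemma~\ref{cell} applies with $q=\omega^{8k}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\theta$ be as in Definition~\ref{smooth}, and fix $D\in\N$ with $\theta+\frac1D<1$. All differences of $f$ are eventually positive integers. Hence each of them eventually increases and grows faster than any polynomial.

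The construction depends on integers $\omega\geq k\geq2D+1$. At the end we shall choose $k$ first and $\omega$ second. Put
$$
J=k^2,\qquad M=J+3k+1,\qquad f_*=\Delta^{2M}f.
$$
All test functions in this section have the parameters (\ref{par}).

\subsection{Standard words}

The alphabet $X$ consists of eight \emph{marks} and three families of letters
$$
a_0,\dots,a_{2D+1},\qquad b_0,\dots,b_J,\qquad c_0,\dots,c_J.
$$
The marks are $\lm$, $\rmk$ and six \emph{separators}. A separator has a parity, even or odd, and a content, which is $0$, $1$ or blank. Note that $|X|\leq k^3$. A \emph{block} is a non-empty word in the letters of one family with non-decreasing indices.

For $N\in\N$, let
$$
\ell=\lfloor N^{1/D}\rfloor,\qquad\mu=\binom{\ell+J}{J},
$$
and let $\nu\in\Z_+$ be the least integer with $\mu^22^\nu\geq2f_*(N)$. We call $N$ \emph{good} if
$$
\binom{\ell+2D+1}{2D+1}\geq N^2+N,\qquad\nu\geq2,\qquad(2\ell+2)\nu\leq N.
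$$
For fixed $k$, all large $N$ are good. Indeed, $f_*$ outgrows every polynomial, and $\nu=O(N^\theta)$.

For good $N$, a \emph{standard word} of length $N$ is a word
\begin{equation}\label{std}
\lm\,B\,s_0\,A_1\,s_1\,A_2\dots A_r\,s_r\,C\,\rmk,\qquad r=\Bigl\lfloor\frac{N-2\ell-3}{\ell+1}\Bigr\rfloor\geq1,
\end{equation}
with the following properties.
\begin{itemize}\itemsep=0pt
\item $B$ is any $b$-block and $C$ is any $c$-block, both of length $\ell$.
\item The $A_i$ are $a$-blocks. They have length $\ell$, except for $A_r$, whose length lies in $[\ell,2\ell]$ and makes the total length $N$. Among the $a$-blocks of its length, $A_i$ is number $N^2+i$ in the lexicographical order. In particular, $A_i$ determines $N$ and $i$.
\item $s_i$ is a separator whose parity is that of $i$. Divide the interval $(0,N]$ of positions into $\nu$ equal half-open intervals. The first separator in each of them has content $0$ or $1$, chosen freely. All other separators are blank.
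\end{itemize}
Each of the $\nu$ intervals does contain a separator, because $N/\nu\geq2\ell+2$. There are $\mu^22^\nu\geq2f_*(N)$ standard words of length $N$. We number them from $0$, ordering them lexicographically by $B$, then by $C$, and then by the $\nu$ free bits.

\subsection{The algebra}

Let $h_0$ be the function of Lemma~\ref{ops}(a), where the permitted two-letter words are the blocks of length two and
$$
\lm b_i,\quad b_is,\quad sa_i,\quad a_is,\quad sc_i,\quad c_i\rmk\qquad\text{($s$ a separator).}
$$
Let $\cC$ be the language consisting of all $b$-blocks, all $c$-blocks, and the subwords $Bs_0A_1$, $A_is_iA_{i+1}$ and $A_rs_rC$ of all standard words (\ref{std}). Given a sequence of integers $\rho(N)$, let $\cS$ be the language of all $w$ such that $\lm w\rmk$ is a standard word whose length $N$ and number $j$ satisfy $j<\rho(N)$.

Consider three maps $\pi_1,\pi_2,\pi_3:X\to X\cup\{\#\}$. All of them send $\lm$ and $\rmk$ to $\#$. In addition, $\pi_1$ sends the odd separators to $\#$, and $\pi_2$ sends the even ones to $\#$. The other letters are fixed. Put
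$$
h=h_0\cdot(T_\cC\circ\pi_1)\cdot(T_\cC\circ\pi_2)\cdot(T_\cS\circ\pi_3).
$$

We extend $h$ to a larger alphabet by adding letters $y_1,\dots,y_M$ and $z_1,\dots,z_M$. A \emph{tail} is a possibly empty word in the $y_i$, or in the $z_i$, with non-decreasing indices. Let $h=1$ on tails. Let $h(YwZ)=h(w)$ when $w\in\langle X\rangle$ is non-empty, $Y$ is a $y$-tail which is empty unless $w$ begins with $\lm$, and $Z$ is a $z$-tail which is empty unless $w$ ends with $\rmk$. On all other new words let $h=0$. This extension amounts to adding $2M$ generators and some quadratic monomial relations. By Lemma~\ref{ops},
\begin{equation}\label{real}
\text{$h$ is realizable as soon as $T_\cC$ and $T_\cS$ are.}
\end{equation}

Call a word \emph{incomplete} if it does not contain both $\lm$ and $\rmk$. Let $G(n)$ be the sum of $h$ over the incomplete words of length $n$. If $h_0(w)\neq0$, then $\lm$ can only be the first letter of $w$ and $\rmk$ can only be the last. So $\pi_3(w)$ has no cells if $w$ is also incomplete. Consequently, \emph{$G$ does not depend on $\rho$}.

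The remaining words with $h\neq0$ are the standard words selected by $\cS$, with tails attached, and $h=1$ on them. Hence
\begin{equation}\label{hilb}
\sum_wh(w)t^{|w|}=\sum_nG(n)t^n+\frac1{(1-t)^{2M}}\sum_N\rho(N)t^N,
\end{equation}
provided that $0\leq\rho(N)\leq2f_*(N)$ for good $N$ and $\rho(N)=0$ for all other $N$.

The \emph{trunk} of a word is its subword from the first mark to the last mark, inclusive. We call it \emph{long} if it contains at least three marks.

\begin{lemma}\label{trunk}
Let $v$ be a long trunk of a word on which $h\neq0$. Then, except possibly for its first and last letters, $v$ coincides with a subword of a standard word. The length $N$ of this standard word and the position of the subword are determined by $v$, and $|v|\leq N\leq|v|^D$. If $v$ is incomplete, it contains at most one of the blocks $B$ and $C$.
\end{lemma}

\begin{proof}
By the definition of $h_0$, marks and blocks alternate in $v$, and a block between two separators is an $a$-block. Since $a$-blocks are not in $\cC$, consecutive separators have different parities. Let $P$, $P'$ be consecutive blocks of $v$, with the separator $s$ between them. One of the maps $\pi_1,\pi_2$ fixes $s$, and this map sends the marks on both sides of $PsP'$ to $\#$. Hence $PsP'\in\cC$.

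Each such word contains an $a$-block, which determines $N$ and the position, and two consecutive such words share an $a$-block. So they fit together into a subword of one standard word. We have $|v|>\ell$, whence $N<(\ell+1)^D\leq|v|^D$. Finally, the mark before a $b$-block is $\lm$ and the mark after a $c$-block is $\rmk$.
\end{proof}

\subsection{The contribution of incomplete words}

\begin{lemma}\label{small}
Let $k$ satisfy $\frac{k^2}{3D}>60k+2D$. Then there is $n_0$, independent of $\omega$, such that
$$
|\Delta^{2M}G(n)|\leq\tfrac12f_*(n)\quad\text{for all }n\geq\max(\omega,n_0).
$$
\end{lemma}

\begin{proof}
Throughout the proof $n\geq\omega$. The implied constants may depend on $f$, $D$ and $k$, but not on $\omega$. The three test functions contribute at most six factors to a value of $h$. By (\ref{par}),
\begin{equation}\label{val}
h(w)=O(n^{60k})\quad\text{for }|w|\leq n+2M.
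\end{equation}
A word with $h\neq0$ and at most two marks consists of these marks and at most three blocks or tails. There are polynomially many such words of length at most $n$. By (\ref{val}), their contribution to $\Delta^{2M}G(n)$ is $o(f_*(n))$.

Now fix an incomplete long trunk $v$. Let $e(i,j)$ be the sum of $h(w'vw'')$ over all words $w',w''$ without marks such that $|w'|=i$ and $|w''|=j$. We claim that for fixed $j\geq0$, the function $e(i,j)$ is a polynomial of degree less than $M$ in $i\geq1$. If $v$ begins with $\lm$, then $w'$ is one of $\binom{i+M-1}{M-1}$ tails and does not affect $h$. Otherwise $w'$ is an $a$-block or a $b$-block, and the number of these is a polynomial of degree $J$ in $i$. Each of the three test functions depends on $w'$ only through one factor $\tau(i+{\rm const})$, which has degree $k$. The total degree is at most $J+3k<M$, as claimed. The same holds with $i$ and $j$ interchanged.

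Taking the $M$-th difference in each variable, we see that
$$
(1-t)^{2M}\sum_{i,j\geq0}e(i,j)t^{i+j}
$$
is a polynomial of degree at most $2M$, whose coefficients are fixed linear combinations of the $e(i,j)$ with $i,j\leq M$. Therefore $v$ contributes to $\Delta^{2M}G(n)$ only if $n-2M\leq|v|\leq n$. In that case its contribution is $O(n^{60k})$ by (\ref{val}).

It remains to count the incomplete long trunks of a large length $m$. We use Lemma~\ref{trunk}. There are $O(m^{2D})$ choices for $N$, the position, and the first and last letters. There are at most $\mu$ choices for the block $B$ or $C$. A subword of length $m$ meets at most $m\nu/N+2$ of the $\nu$ intervals, so it has at most that many free bits. Put $\varphi=\log_2f_*$. Since $\nu\leq\varphi(N)-2\log_2\mu+2$, the block and the bits can be chosen in at most $2^{\lambda+4}$ ways, where
$$
\lambda=\frac mN\varphi(N)+\Bigl(1-\frac{2m}N\Bigr)\log_2\mu
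\leq\Bigl(\frac mN\Bigr)^{1-\theta}\varphi(m)+\Bigl(1-\frac{2m}N\Bigr)\log_2\mu.
$$
The inequality holds because $\varphi(n)/n^\theta$ is eventually non-increasing. If $m\leq N\leq\frac32m$, then
$$
\lambda\leq\varphi(m)-\tfrac13\log_2\mu\leq\varphi(m)-\tfrac J{3D}\log_2m+O(1).
$$
If $\frac32m<N\leq m^D$, then $\lambda\leq(\frac23)^{1-\theta}\varphi(m)+O(\log m)$. This is smaller still for large $m$, since $\varphi(m)/\log m\to\infty$. Thus the number of trunks is $O(m^{2D-J/(3D)}f_*(m))$.

As $f_*$ eventually increases, the long trunks contribute $O(n^{60k+2D-J/(3D)}f_*(n))$ in total. The exponent is negative by the choice of $k$.
\end{proof}

\subsection{The choice of $\rho$}

Put $\sigma=f_*-\Delta^{2M}G$. By (\ref{hilb}), we would like to take $\rho=\sigma$. However, Lemma~\ref{small} controls $\sigma(N)$ only for $N\geq\omega$, so we move the first $\omega$ terms far to the right. Let $\Omega=2^\omega$ and define integers $\eta(N)$ by
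$$
\sum_N\eta(N)t^N=t^\Omega\sum_{n<\omega}\sigma(n)\sum_{i<2M}\binom{\Omega-n+i-1}{i}(1-t)^i.
$$
They vanish unless $\Omega\leq N<\Omega+2M$. The inner sum is the Taylor polynomial of $t^{n-\Omega}$ at $t=1$. Hence
\begin{equation}\label{cong}
\sum_N\eta(N)t^N\equiv\sum_{n<\omega}\sigma(n)t^n\pmod{(1-t)^{2M}}\quad\text{in }\Z[t].
\end{equation}
We set
$$
\rho(N)=0\ \text{ for }N<\omega,\qquad\rho(N)=\sigma(N)+\eta(N)\ \text{ for }N\geq\omega.
$$
The definition is not circular, since $G$ does not depend on $\rho$. The languages $\cC$ and $\cS$ are now defined for all $\omega\geq k\geq2D+1$.

\begin{lemma}\label{comp}
Both $\cC$ and $\cS$ satisfy the hypothesis of Lemma~\ref{log}.
\end{lemma}

\begin{proof}
Sums and products of lists of binary integers, and quotients of two integers, can be computed in space logarithmic in the length of the input \cite{hab}. The same is true of any composition of a fixed number of such computations. Let $n$ be the length of the given word. All lists below have length polynomial in $\omega+n$, with a degree that does not depend on $k$ or $\omega$.

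For $N\leq(n+2)^D$ we can compute $f_*(N)=\sum_j(-1)^j\binom{2M}jf(N-j)$, and then $\ell$, $\mu$ and $\nu$. We can decide whether $N$ is good, and find the blocks $A_i$ and the positions of the free bits. Trying all these $N$, we recognize both $\cC$ and the standard words. The lexicographical number of a block is a sum of polynomially many binomial coefficients, so the number of a standard word is computable too.

It remains to compute $G(m)$ for $m\leq n+2$. We divide the incomplete words which can have $h\neq0$ into classes. A word with at most two marks is classified by these marks and by the families and lengths of its blocks and tails. A word with a long trunk is classified by the number $N$, the position and the length of the trunk from Lemma~\ref{trunk}, the first and last letters of the trunk, and the families and lengths of the two parts outside the trunk. There are $O((m+1)^{2D+3})$ classes, with a constant independent of $k$. The size of a class is a power of $2$ times at most three binomial coefficients. The function $h$ is constant on a class, with the value given by Definition~\ref{test} and (\ref{par}). Summing over the classes gives $G(m)$.

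From $G$ we obtain $\sigma$. The numbers $\eta(N)$ are needed only when $\Omega\leq n+2$, and then their defining formula can be evaluated in the same way. This gives $\rho(n+2)$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Fix $k$ so large that Lemma~\ref{small} applies and that Lemma~\ref{log} applies to both $\cC$ and $\cS$. By (\ref{real}), $h$ is realized by a quadratic algebra $A$ for every $\omega\geq k$.

For $n<\omega$, there are $2^{O(\omega)}$ words of length $n$, the values of $h$ on them are $\omega^{O(1)}$, and $f(n)\leq2^{O(\omega)}$. Hence $|\sigma(n)|\leq\Omega^{O(1)}$ and $|\eta(N)|\leq\Omega^{O(1)}$, with exponents independent of $\omega$. Since $f_*$ outgrows every polynomial, we can fix $\omega\geq\max(k,n_0)$ such that every $N\geq\omega$ is good and satisfies $|\eta(N)|\leq\frac12f_*(N)$. By Lemma~\ref{small}, $\frac12f_*(N)\leq\sigma(N)\leq\frac32f_*(N)$ for these $N$. So $0\leq\rho(N)\leq2f_*(N)$ for $N\geq\omega$, and (\ref{hilb}) holds. It gives
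$$
(1-t)^{2M}\Bigl(H_A(t)-\sum_nf(n)t^n\Bigr)=\sum_N\bigl(\rho(N)-\sigma(N)\bigr)t^N=\sum_N\eta(N)t^N-\sum_{n<\omega}\sigma(n)t^n.
$$
By (\ref{cong}), the right-hand side is a polynomial divisible by $(1-t)^{2M}$. Therefore $H_A(t)-\sum f(n)t^n$ is a polynomial, and Theorem~\ref{main} is proved.

\subsection{Proof of Corollary~\ref{exa}}

Polynomially many terms of the Taylor series of $\exp$ and $\ln$ suffice to find $g(n)$ with an error below $\frac14$. By \cite{hab}, this can be done in space $O(\log n)$. Rounding gives an integer-valued function $f$, computable in logarithmic space, with $|f(n)-g(n)|<1$ for large $n$.

Write $g=e^\psi$. In each of the three cases, as $x\to\infty$ we have $\psi'\to0$, $x\psi'\to\infty$ and $\psi^{(j)}=O(x^{1-j}\psi')$, while $x\psi'/\psi$ tends to a limit $\alpha_0<1$. It follows that $g^{(m)}\sim(\psi')^mg$, and so $\Delta^mf(n)\sim\psi'(n)^mg(n)$ for every $m$. For $\lambda(n)=\ln\Delta^mf(n)$ this gives $\lambda(n)\sim\psi(n)$ and $\lambda(n+1)-\lambda(n)\sim\psi'(n)$. Hence
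$$
\frac{\lambda(n+1)}{\lambda(n)}=1+\frac{\alpha_0+o(1)}n.
$$
So Definition~\ref{smooth} is satisfied with any $\theta\in(\alpha_0,1)$, and Theorem~\ref{main} applies.

\section{Proof of Theorem~\ref{char}}

The implication (1)$\Rightarrow$(2) is obvious.

Assume (3). Regard the first three letters of each word as a single letter of a larger alphabet $X$. We get a $p$-balanced language $\cL$ with $f(n)$ words of length $n-2$ for $n\geq3$. Take the realizable function $T_\cL$ of Lemma~\ref{lin}. By Lemma~\ref{ops}, we may replace $\#$ by two letters $\lm$ and $\rmk$, and forbid $\lm$ to have a predecessor and $\rmk$ to have a successor. Let $A$ be the resulting algebra and let $d=b|X|$. Summing over the words of the forms $w$, $\lm w$, $w\rmk$ and $\lm w\rmk$, we find
$$
\dim A_n=(q+2)d^n+qd^{n-1}+2d^{n-1}+f(n)\quad\text{for }n\geq3.
$$
This is (1).

It remains to prove (2)$\Rightarrow$(3). The link between ranks of matrices and counting machines is known from \cite{abo,bdhm}. We give a direct argument, valid over any field. The first tool is a version of a lemma of Gabizon and Raz \cite{gr}.

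\begin{lemma}\label{rank}
Let $R=(R_{ab})$ be a matrix over a field, with rows and columns numbered by positive integers. Let $\xi,\zeta$ be indeterminates and let $m\in\N$. Then ${\rm rk}\,R\geq m$ if and only if
\begin{equation}\label{det}
\det\Bigl(\sum_{a,b}\xi^{ia}R_{ab}\zeta^{bj}\Bigr)_{i,j=1}^m\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The matrix in (\ref{det}) is $VRV'$, where $V=(\xi^{ia})$ and $V'=(\zeta^{bj})$. So (\ref{det}) implies ${\rm rk}\,R\geq m$. Conversely, let ${\rm rk}\,R\geq m$. The column space of $R$ contains $m$ vectors whose last non-zero coordinates are at positions $a_1<\dots<a_m$. Their images under $V$ form a matrix $(g_j(\xi^i))$ with $\deg g_j=a_j$. In its determinant, the diagonal term has strictly larger degree than any other term. Hence ${\rm rk}\,VR=m$. The same argument for the rows of $VR$ gives ${\rm rk}\,VRV'=m$.
\end{proof}

The second tool is a formula of Mahajan and Vinay \cite{mv}. A \emph{clow} on $\{1,\dots,m\}$ is a closed walk $i_1\to\dots\to i_l\to i_1$ with $l\geq1$ and $i_j>i_1$ for $j>1$. Its \emph{head} is $i_1$. A \emph{clow sequence} is a sequence of clows with strictly increasing heads and $m$ edges in total. For an $m\times m$ matrix $Y$ over a commutative ring,
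\begin{equation}\label{clow}
\det Y=\sum_{\text{clow sequences}}(-1)^{m+\text{number of clows}}\prod_{\text{edges }i\to j}Y_{ij}.
\end{equation}

We also use two closure properties of gaps. Suppose that a machine with space $O(n)$ has an additional input of $O(n)$ bits. The sum of its gaps over this input is the gap of the machine which guesses the input. The product of these gaps is the gap of the machine which runs through all the inputs in turn and accepts if the number of rejections is even. An invalid guess is made to contribute $0$ by branching into one accepting and one rejecting computation.

Now assume (2), and write $\dim A_n=f(n)+r(n)$ for $n\geq1$. A rational series with integer coefficients has a denominator in $\Z[t]$ with constant term $1$, by Fatou's lemma. So $r(n)$ has $O(n)$ bits and is computable in space $O(n)$. The same holds for the number $w(n)$ of monomials of degree $n$ in the generators. We have $\dim A_n=w(n)-{\rm rk}\,R_n$, where the rows of $R_n$ list the coefficients of the elements $ugv$ of degree $n$, with $g$ a defining relation and $u,v$ monomials. The matrix $R_n$ has $2^{O(n)}$ rows and columns. Its entries belong to a fixed finite subset of $\K$, and each of them can be found in space $O(n)$.

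This finite set generates a field of some finite degree $e$ over a field of rational functions $\K_0(t_1,\dots,t_s)$, where $\K_0$ is the prime field. Replace each entry by its $e\times e$ matrix in the regular representation, and multiply by a fixed common denominator. We get a matrix $R'_n$ over $\K_0[t_1,\dots,t_s]$ of rank $e\cdot{\rm rk}\,R_n$. We may assume that its entries are the images of polynomials from a fixed finite subset of $\Z[t_1,\dots,t_s]$.

Choose an integer $d\geq2$ with $f(n)\leq d^n$ for all $n\in\N$. Read a word of length $n$ in the alphabet $\{0,\dots,d-1\}$ as a number $j\in[0,d^n)$, and let $\cL$ consist of the words with $j<f(n)$. Then $\cL$ has $f(n)$ words of length $n$. A word belongs to $\cL$ if and only if
$$
{\rm rk}\,R'_n<m,\quad\text{where }m=e\bigl(w(n)-r(n)-j\bigr).
$$
If $m\leq0$, our automaton produces the gap $1$. Let $m\geq1$. By Lemma~\ref{rank}, the condition says that all coefficients $\delta_{\bf a}$ of the determinant (\ref{det}) for $R'_n$, computed in $\Z[t_1,\dots,t_s,\xi,\zeta]$, vanish in $\Z/p\Z$. Here ${\bf a}$ runs over the exponent vectors, which have $O(n)$ bits.

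Each $\delta_{\bf a}$ is a gap. Indeed, following (\ref{clow}), a machine guesses a clow sequence edge by edge. For each edge it guesses indices $a,b$ and one term of $(R'_n)_{ab}$, written as a sum of monomials with coefficients $\pm1$. It stores only the current head, the current vertex, the number of edges, the sign and the exponents accumulated so far. This takes $O(n)$ bits. A computation contributes its sign if the final exponent vector is ${\bf a}$, and $0$ otherwise.

By the closure properties, there is a linear bounded automaton whose gap is
$$
\sum_{\bf a}\delta_{\bf a}^2\quad\text{if }p=0,\qquad\qquad1-\prod_{\bf a}\bigl(1-\delta_{\bf a}^{p-1}\bigr)\quad\text{if }p>0.
$$
In both cases the gap vanishes in $\Z/p\Z$ exactly when all $\delta_{\bf a}$ do. Thus $\cL$ is $p$-balanced, and Theorem~\ref{char} is proved.

\subsection{Proof of Corollary~\ref{cs}}

Condition (3) of Theorem~\ref{char} involves only the characteristic, which gives the first statement. Let $\cL$ be context-sensitive. By the theorem of Immerman and Szelepcs\'enyi \cite{imm,sze}, so is its complement. Hence some linear bounded automaton has an accepting computation on $w$ exactly when $w\notin\cL$. A clock makes all its computations halt. Split each rejecting computation into an accepting and a rejecting one. The gap is then the original number of accepting computations, so $\cL$ is $0$-balanced.

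\section{Concluding remarks}

\begin{remark}
The relations in the proof of Theorem~\ref{main} can be written with integer coefficients which do not depend on $\K$, and the dimensions were computed in the same way over every field. So a single presentation has the prescribed Hilbert function in all characteristics. In contrast, the automaton algebras of \cite{is} pass from polynomial to exponential growth under reduction modulo almost every prime.
\end{remark}

\begin{remark}
By the work of Anick and Gulliksen \cite{ag}, two sets of series generate the same field over $\Q(t)$: the Hilbert series of finitely presented graded $\K$-algebras, and the Poincar\'e series $\sum\dim{\rm Tor}^R_n(\K,\K)\,t^n$ of commutative Noetherian local $\K$-algebras $R$ with residue field $\K$. For $\K=\Q$, the Poincar\'e series of loop spaces of finite simply connected complexes generate this field as well. Theorem~\ref{char} identifies the field: it is generated by the generating functions of the $p$-balanced languages, where $p={\rm char}\,\K$.
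\end{remark}

\begin{remark}
Our results fall short of a description of Hilbert functions with no error term. Theorem~\ref{char} gives a necessary condition and Theorem~\ref{main} a sufficient one. The bound $\theta<1$ was used to make room for the pair $(N,i)$ in each block, and it excludes functions such as $e^{n/\ln n}$. The higher differences were used to discard the open ends of incomplete words.
\end{remark}

\begin{question}
Let $f$ be as in Theorem~\ref{main}, and let $g$ be computable in logarithmic space with $f\leq g\leq2f$. Is $g$ eventually the Hilbert function of a quadratic algebra?
\end{question}

\begin{remark}
Our algebras have very many generators, so they say nothing about the question in \cite{is} of whether three generators suffice for intermediate growth. They also have many zero divisors.
\end{remark}

\begin{question}
Is there a quadratic domain $A$ with $\ln\dim A_n\sim(\ln n)^2$?
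\end{question}

\end{document}
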